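\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\SO}{\operatorname{SO}}
\newcommand{\EO}{\operatorname{EO}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Um}{\operatorname{Um}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\K}{\operatorname{K}}
\newcommand{\G}{\operatorname{G}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Optimal injective stability for the orthogonal $\K_1$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
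Let $d,m\geq 5$. We show that $\SO_m(A)\cap\EO(A)=\EO_m(A)$ holds for every smooth complex affine algebra $A$ of dimension $d$ if and only if $m$ is odd and $m\geq 2d-1$, or $m$ is even and $m\geq 2d+4$. So the classical estimate, which cannot be improved in even size, drops by six in odd size. In the even sizes $2d$ and $2d+2$ we identify the kernel of stabilization with an orbit group of unimodular rows. Optimality in odd size is shown by an explicit product of two reflections on the complement of a hypersurface in affine space.
\end{abstract}

\maketitle

\noindent{\it Mathematics Subject Classification 19B14, 19G38, 13C10, 14F42.}

\section{Introduction}

Let $\SO_m$ be the special orthogonal group of the split quadratic form in $m$ variables, $\EO_m$ its elementary subgroup and $\EO=\bigcup_m\EO_m$. The injective stability problem for a ring $A$ asks for which $m$ one has
\begin{equation}\label{stab}
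\SO_m(A)\cap\EO(A)=\EO_m(A).
\end{equation}
For a noetherian ring of dimension $d$, the estimates of Vaserstein \cite{Va} and Stein \cite{Ste} require Witt index at least $d+2$. This means $m\geq 2d+4$ for even $m$ and $m\geq 2d+5$ for odd $m$.

Over smooth affine algebras over an algebraically closed field, the corresponding estimates for the other classical groups can be lowered. For the linear group this is due to Rao--van der Kallen \cite{RvdK} and Fasel--Rao--Swan \cite{FRS}. For the symplectic group, Gupta \cite{Gu} reached the size $d-1$ when $d\equiv 1\pmod 4$ and $(d+1)!$ is invertible. He deduced from the examples of Mohan Kumar \cite{MK} that this is optimal when $d-2$ is prime.

The orthogonal group has looked like the exception. Rao--Basu--Jose \cite{RBJ} showed that the estimate $2d+4$ does not fall even over such algebras. Their result concerns even sizes. We show that odd sizes behave differently, and we determine all the sizes in which (\ref{stab}) holds.

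\begin{theorem}\label{A}
Let $d\geq 5$ and $m\geq 5$. Then {\rm(\ref{stab})} holds for every smooth affine $\C$-algebra $A$ of dimension $d$ if and only if
\[
m \text{ is odd and } m\geq 2d-1,\qquad\text{or}\qquad m\text{ is even and } m\geq 2d+4 .
\]
\end{theorem}

There is no congruence or primality condition on $d$. Stability is also not monotone in $m$: it holds for $2d-1$, $2d+1$ and $2d+3$, and fails for $2d$ and $2d+2$. The positive half is the case $c=0$ of the following result.

\begin{theorem}\label{B}
Let $k$ be a field containing $\overline\Q$, of finite cohomological dimension $c$. Let $A$ be a smooth affine $k$-algebra of dimension $d$. Assume that $n\geq d+c-1$ and $2n\geq d+3$. Then
\begin{enumerate}
\item $\SO_{2n+1}(A)\cap\EO(A)=\EO_{2n+1}(A)$;
\item $(\SO_{2n+2}(A)\cap\EO(A))/\EO_{2n+2}(A)$ is a torsion free abelian group, in bijection with $\Um_{n+1}(A)/\E_{n+1}(A)$.
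\end{enumerate}
\end{theorem}

The next result shows that the condition $n\geq d+c-1$ cannot be weakened for $c=0$ or $c=1$.

\begin{theorem}\label{C}
Let $k$ be any field of characteristic different from $2$ and let $n\geq2$. There is an explicit polynomial $F$ such that {\rm(\ref{stab})} fails for $m=2n+1$ over both of the rings
\[
k[t,x_1,\dots,x_n,z,F^{-1}],\qquad k(t)[x_1,\dots,x_n,z,F^{-1}].
\]
\end{theorem}

Theorem \ref{B} rests on the fact that an even dimensional sphere has nonzero Euler characteristic. Because of this, the obstructions in the two steps $\SO_{2n+1}\subset\SO_{2n+2}\subset\SO_{2n+3}$ cancel up to torsion. We remove the torsion using the motivic Freudenthal theorem of Asok--Bachmann--Hopkins \cite{ABH}, Levine's work on slices \cite{L1,L2}, and the agreement of motivic and \'etale cohomology in high weight. The idea of killing such obstructions by cohomological dimension goes back to Suslin's cancellation theorem, and it is central in \cite{FRS,F2}.

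The proof of Theorem \ref{C} uses only classical $K$-theory. The iterated norm form in it is adapted from \cite{MK}. We detect non-elementary matrices through the relation between Suslin matrices and spin representations, for which see \cite{Ch}. The failure in even size is the phenomenon found in \cite{RBJ}, and we include a proof in the form that we need.

Our positive results are limited to smooth algebras in characteristic zero, and we do not treat relative groups. For $d\leq 4$ they leave the three pairs $(d,m)=(2,5),(3,5),(4,7)$ undecided.

{\bf All rings below are commutative and contain $1/2$.}

\section{Preliminaries}

Put $q_{2n}(x,y)=\sum_{i=1}^n x_iy_i$ and $q_{2n+1}(x,y,z)=q_{2n}(x,y)+z^2$. We embed $q_{2n}$ in $q_{2n+1}$ by $z=0$, and $q_{2n+1}$ in $q_{2n+2}$ by $x_{n+1}=y_{n+1}=z$. Extension by the identity on the orthogonal complement gives $\SO_m\subset\SO_{m+1}$. The complement of $q_m$ in $q_{m+2}$ is a hyperbolic plane.

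We write $q$ for $q_m$ and $b(u,u')=q(u+u')-q(u)-q(u')$. If $q(u)$ is a unit, the reflection in $u$ is $\tau_u(x)=x-b(x,u)q(u)^{-1}u$.

\begin{definition}{\rm(Elementary orthogonal group)}
For $m\geq5$, $\EO_m(R)$ is the subgroup of $\SO_m(R)$ generated by the root subgroups.
\end{definition}

This subgroup is normal in $\operatorname{O}_m(R)$ (see \cite{T}), and $\EO_m(R)\subset\EO_{m+1}(R)$. Let $e,f$ be a hyperbolic pair spanning the complement of $q_m$ in $q_{m+2}$. For $a\in R^m$, the group $\EO_{m+2}(R)$ contains the Eichler transformation
\[
T_{e,a}(x)=x+b(x,e)a-\bigl(b(x,a)+q(a)b(x,e)\bigr)e ,
\]
and likewise $T_{f,a}$.

\begin{lemma}\label{refl}
Let $m\geq 5$ and let $u,u'\in R^m$ satisfy $q(u)=q(u')=\lambda\in R^*$. Then $\tau_u\tau_{u'}\in\SO_m(R)\cap\EO_{m+2}(R)$.
\end{lemma}

\begin{proof}
We have $T_{e,-u/(2\lambda)}(u)=u+e$ and $T_{f,-u}(u+e)=e+\lambda f$. The same computation applies to $u'$, so $u=\varepsilon u'$ for some $\varepsilon\in\EO_{m+2}(R)$. Then $\tau_u\tau_{u'}=\varepsilon\,(\tau_{u'}\varepsilon^{-1}\tau_{u'}^{-1})$, which is elementary by normality.
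\end{proof}

\begin{definition}{\rm(Koszul class)}
Let $v\in\Um_n(R)$. Let $\iota_v$ be contraction with $v$ on $\Lambda=\bigwedge R^n$, and let $h$ be a contracting homotopy of the Koszul complex $(\Lambda,\iota_v)$. We denote by $\kappa(v)\in\K_1(R)$ the Whitehead torsion of this complex. It is the class of $\iota_v+h:\Lambda^{\rm odd}\to\Lambda^{\rm even}$ in the standard bases, ordered once and for all, and it does not depend on $h$.
\end{definition}

\begin{lemma}\label{spin}
Let $R$ be a domain and $n\geq3$. Let $v,w\in R^n$ be such that $\lambda=\sum v_iw_i$ is a unit. Put $u=(v,w)$ and $u'=(e_1,\lambda e_1)$. If $\tau_u\tau_{u'}\in\EO_{2n}(R)$, then $\kappa(v)$ lies in the subgroup of $\K_1(R)$ generated by $-1$ and $\lambda$.
\end{lemma}

\begin{proof}
The Clifford algebra of $q_{2n}$ acts on $\Lambda$ by $\rho(x,y)=\iota_x+y\wedge(-)$. The element $g=\lambda^{-1}uu'\in\Spin_{2n}(R)$ lifts $\tau_u\tau_{u'}$.

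A root element of $\SO_{2n}(R)$ has a lift which acts on $\Lambda^{\rm even}$ as $1+rN$, with $r\in R$ and $N$ a nilpotent integer matrix. Such a matrix is trivial in $\K_1(R)$. Since $R$ is a domain, the kernel of $\Spin_{2n}(R)\to\SO_{2n}(R)$ is $\{\pm1\}$. So the hypothesis implies that the class of $\lambda^{-1}\rho(u)\rho(u')$ on $\Lambda^{\rm even}$ is a power of $-1$.

The map $\rho(u'):\Lambda^{\rm even}\to\Lambda^{\rm odd}$ is monomial, with entries $\pm1$ and $\pm\lambda$. The operator $h=\lambda^{-1}w\wedge(-)$ is a contracting homotopy. Let $D$ act on $\Lambda^j$ by $\lambda^{\lfloor j/2\rfloor}$. On $\Lambda^{\rm odd}$ we have
\[
\rho(u)=\iota_v+\lambda h=D(\iota_v+h)D^{-1}.
\]
Taking classes in $\K_1(R)$ gives the result.
\end{proof}

Let $B$ be a noetherian domain and $0\neq f\in B$. The boundary map $\delta:\K_1(B_f)\to\G_0(B/f)$ sends a square matrix over $B$ which is invertible over $B_f$ to the class of its cokernel. The following is standard.

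\begin{lemma}\label{boundary}
If $v\in B^n$ is unimodular over $B_f$, then $\delta\kappa(v)=\sum_i(-1)^i[H_i]$, where the $H_i$ are the Koszul homology modules of $v$ over $B$.
\end{lemma}

\begin{proof}
We prove the formula for the torsion of any based free complex $C=(C_r\to\dots\to C_0)$ which is acyclic over $B_f$. Both sides are additive for mapping cones, change sign under a shift, and are unaffected by a change of basis over $B$. They agree for complexes with two terms.

Let $r\geq 2$. Some power $f^N$ kills $H_0(C)$. So the two term complex $f^N:C_0\to C_0$ maps to $C$ by a chain map which is the identity in degree $0$. After cancelling this identity, the cone is concentrated in degrees $1,\dots,r$. Now use induction on the length.
\end{proof}

We next collect what we need from $\A^1$-homotopy theory. For the rest of this section $k$ has characteristic $0$, and $X=\Spec A$ is smooth of dimension $d$ over $k$. For a pointed motivic space $Y$ put
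\[
\Pi_i(Y)=[S^i\wedge X_+,Y]_{\A^1}.
\]
We write $S^{p,q}=S^{p-q}\wedge\mathbb G_m^{\wedge q}$ and $Q_m=\SO_{m+1}/\SO_m$. Classifying spaces are taken in the Nisnevich topology.

\begin{theorem}\label{rep}
Let $m\geq5$ and $n\geq 2$.
\begin{enumerate}
\item {\rm(\cite{AHW,Sta,F1})} We have $\Pi_0(\SO_m)=\SO_m(A)/\EO_m(A)$ and $\Pi_0(Q_{2n+1})=\Um_{n+1}(A)/\E_{n+1}(A)$.
\item {\rm(\cite{AHW})} There is an $\A^1$-fibre sequence
\[\SO_m\to\SO_{m+1}\to Q_m\to B\SO_m\to B\SO_{m+1}.\]
\item {\rm(\cite{ADF})} We have $Q_{2n+1}\simeq S^{2n+1,n+1}$ and $Q_{2n+2}\simeq S^{2n+2,n+1}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{freud}
Let $n\geq2$ and $S=S^{2n+1,n+1}$.
\begin{enumerate}
\item {\rm(\cite{M})} The space $S$ is $\A^1$-$(n-1)$-connected. Stabilization identifies its pointed self maps with the Grothendieck--Witt ring $\operatorname{GW}(k)$. The fibre of $S\to\Omega\Sigma S$ is $\A^1$-$(2n-2)$-connected.
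\item {\rm(\cite{ABH})} The fibre of $S\to\Omega^{2,1}\Sigma^{2,1}S$ is $\A^1$-$(2n-2)$-connected.
\end{enumerate}
\end{theorem}

The theorem of \cite{ABH} says that for $p-q\geq2$ and $q\geq2$, the fibre of $S^{p,q}\to\Omega^{2,1}\Sigma^{2,1}S^{p,q}$ is weakly $S^{a,2q}$-cellular, where $a=\min(2p-1,p+2q-1)$. It is therefore $(a-2q-1)$-connected. Part (2) is the case $p=2n+1$, $q=n+1$, $a=4n+1$.

The Nisnevich cohomological dimension of $X$ is at most $d$, so obstruction theory gives the following (see \cite[Appendix B]{M}).

\begin{lemma}\label{obs}
Let $Y\to Y'$ be a map of pointed $\A^1$-simply connected spaces with $\A^1$-$r$-connected fibre. Then $\Pi_i(Y)\to\Pi_i(Y')$ is bijective for $i+d\leq r$.
\end{lemma}

Let $\one$ be the motivic sphere spectrum. We write $f_j$ for the effective covers and $s_j=f_j/f_{j+1}$ for the slices.

\begin{theorem}{\rm(Levine)}\label{slices}
\begin{enumerate}
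\item {\rm(\cite{L2})} For $j\geq0$, the slice $s_j\one$ is a finite sum of motivic Eilenberg--MacLane spectra $\Sigma^{a,j}HM$, with $a\geq0$ and $M$ a finitely generated abelian group.
\item {\rm(\cite{L1})} Suppose that $k$ has finite cohomological dimension. Let $\mathcal E$ be a finite motivic spectrum and let $a,b\in\Z$. For all sufficiently large $j$, the homotopy sheaf $\pi_{a,b}(f_j\mathcal E)$ vanishes on smooth $k$-schemes of dimension at most $d$.
\end{enumerate}
\end{theorem}

\section{Torsion and divisibility for unimodular rows}

In this section and the next, $k,c,A,d,n$ are as in Theorem \ref{B}. We put $X=\Spec A$ and $S=S^{2n+1,n+1}$. The hypotheses give $n\geq2$, and hence
\begin{equation}\label{ineq}
n+1\geq d+c,\qquad 2n>d+c,\qquad d+1\leq 2n-2 .
\end{equation}

\begin{lemma}\label{mot}
Let $\ell$ be a prime. Then $H^{i,w}(X,\Z/\ell)=0$ for $i>d+c$ and $w\geq d+c$.
\end{lemma}

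\begin{proof}
Let $\epsilon$ be the map from the \'etale site of $X$ to its Zariski site. The norm residue theorem \cite{Vo}, in its Beilinson--Lichtenbaum form, gives $\Z/\ell(w)\simeq\tau_{\leq w}R\epsilon_*\mu_\ell^{\otimes w}$. By Artin vanishing and the Hochschild--Serre spectral sequence, every affine open subset of $X$ has \'etale cohomological dimension at most $d+c$. So the truncation has no effect for $w\geq d+c$. Thus $H^{i,w}(X,\Z/\ell)=H^i_{\text{\rm\'et}}(X,\mu_\ell^{\otimes w})$, which is zero for $i>d+c$ because $X$ is affine.
\end{proof}

\begin{lemma}\label{moore}
For every prime $\ell$, the group $[\Sigma^\infty X_+,\Sigma^{2n,n+1}\one/\ell]$ of maps in the motivic stable homotopy category is zero.
\end{lemma}

\begin{proof}
Put $\mathcal H(\mathcal E)=[\Sigma^\infty X_+,\Sigma^{2n,n+1}\mathcal E]$. By Theorem \ref{slices}(1), the spectrum $s_j(\one/\ell)=(s_j\one)/\ell$ is a finite extension of spectra $\Sigma^{a,j}H\Z/\ell$ with $a\geq0$. For $a,j\geq0$, Lemma \ref{mot} and (\ref{ineq}) give
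\[
\mathcal H(\Sigma^{a,j}H\Z/\ell)=H^{2n+a,\,n+1+j}(X,\Z/\ell)=0 .
\]
Hence $\mathcal H(s_j(\one/\ell))=0$, and $\mathcal H(f_{j+1}(\one/\ell))\to\mathcal H(f_j(\one/\ell))$ is onto for every $j\geq0$.

The descent spectral sequence gives $\mathcal H(f_j(\one/\ell))$ a finite filtration whose graded pieces are subquotients of the groups
\[
H^r_{\rm Nis}\bigl(X,\pi_{r-2n,\,-n-1}f_j(\one/\ell)\bigr),\qquad 0\leq r\leq d .
\]
By Theorem \ref{slices}(2) all these groups vanish for large $j$. Since $f_0(\one/\ell)=\one/\ell$, we get $\mathcal H(\one/\ell)=0$.
\end{proof}

\begin{proposition}\label{div}
\begin{enumerate}
\item For $i=0,1$, stabilization is a bijection from $\Pi_i(S)$ to the abelian group
\[P_i=[\Sigma^i\Sigma^\infty X_+,\Sigma^{2n+1,n+1}\one].\]
\item The suspension map $\Pi_0(S)\to\Pi_1(\Sigma S)$ is bijective.
\item The group $P_0$ is torsion free and the group $P_1$ is divisible.
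\end{enumerate}
\end{proposition}

\begin{proof}
Apply Theorem \ref{freud}(2) with $n+j$ in place of $n$. It shows that the fibre of $\Sigma^{2j,j}S\to\Omega^{2,1}\Sigma^{2j+2,j+1}S$ is $(2n+2j-2)$-connected. Taking $\mathbb G_m$-loops preserves connectivity \cite{M}, so $\Omega^{2j,j}$ lowers it by at most $j$. Hence every map in the sequence
\[
S\to\Omega^{2,1}\Sigma^{2,1}S\to\Omega^{4,2}\Sigma^{4,2}S\to\cdots
\]
has $(2n-2)$-connected fibre. Since $d+1\leq2n-2$, Lemma \ref{obs} gives (1). In the same way, (2) follows from Theorem \ref{freud}(1).

For each prime $\ell$ there is an exact sequence
\[
P_1\xrightarrow{\ \ell\ }P_1\longrightarrow[\Sigma^\infty X_+,\Sigma^{2n,n+1}\one/\ell]\longrightarrow P_0\xrightarrow{\ \ell\ }P_0 .
\]
Its middle term vanishes by Lemma \ref{moore}. This proves (3).
\end{proof}

\section{Main results}

Fix pointed equivalences $Q_{2n+1}\simeq S$ and $Q_{2n+2}\simeq\Sigma S$ over $\overline\Q$. Let $p:\SO_{2n+2}\to Q_{2n+1}\simeq S$ be the projection. Let
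\[
\theta:S\longrightarrow\Omega\Sigma S\simeq\Omega Q_{2n+2}\xrightarrow{\ \partial\ }\SO_{2n+2},
\]
where $\partial$ is the connecting map of Theorem \ref{rep}(2). Thus $\theta$ is adjoint to the map $\Sigma S\to B\SO_{2n+2}$ which classifies the torsor $\SO_{2n+3}\to Q_{2n+2}$. Both $p$ and $\theta$ are defined over $\overline\Q$.

\begin{lemma}\label{degree}
There is an integer $N\neq0$ such that $p\theta$ induces multiplication by $N$ on $P_0$ and $P_1$.
\end{lemma}

\begin{proof}
By Theorem \ref{freud}(1), $p\theta$ is an element $N$ of $\operatorname{GW}(\overline\Q)=\Z$. It acts on the stable groups $P_i$ as multiplication by $N$.

Suppose that $N=0$. Then, over $\overline\Q$, the map $\theta$ lifts to $\SO_{2n+1}$. So the classifying map $Q_{2n+2}\to B\SO_{2n+2}$ lifts to $B\SO_{2n+1}$. Taking complex realizations, we find that the frame bundle $\SO(2n+3)\to S^{2n+2}$ reduces to $\SO(2n+1)$. This gives a nowhere vanishing vector field on an even dimensional sphere, which is impossible.
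\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Write $K_m=\Pi_0(\SO_m)=\SO_m(A)/\EO_m(A)$. Theorem \ref{rep}(2) and Proposition \ref{div}(1),(2) give exact sequences
\begin{gather}
\Pi_1(\SO_{2n+2})\xrightarrow{\,p_*\,}P_1\longrightarrow K_{2n+1}\longrightarrow K_{2n+2}\xrightarrow{\,p_*\,}P_0,\label{first}\\
P_0\xrightarrow{\,\theta_*\,}K_{2n+2}\longrightarrow K_{2n+3}.\label{second}
\end{gather}
The last map in (\ref{first}) is regarded only as a map of pointed sets. The map $\theta_*$ in (\ref{second}) is a homomorphism, because stabilization is a group isomorphism $\Pi_1(\Sigma S)\to P_0$.

The image of the first map in (\ref{first}) contains $p_*\theta_*P_1=NP_1$. This is all of $P_1$, since $P_1$ is divisible. Therefore $K_{2n+1}\to K_{2n+2}$ is injective.

Let $\sigma\in K_{2n+1}$ become trivial in $K_{2n+3}$. By (\ref{second}), its image in $K_{2n+2}$ is $\theta_*(x)$ for some $x\in P_0$. By (\ref{first}), $Nx=p_*\theta_*(x)=0$. As $P_0$ is torsion free, $x=0$. So $\sigma$ is trivial in $K_{2n+2}$, and hence in $K_{2n+1}$.

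Thus $K_{2n+1}\to K_{2n+3}$ is injective. The hypotheses remain true when $n$ is increased, so $K_{2n+1}$ injects into $\varinjlim K_m$. This is (1).

By (1) for $n+1$, the kernel of $K_{2n+2}\to\varinjlim K_m$ is the kernel of $K_{2n+2}\to K_{2n+3}$, namely $\theta_*(P_0)$. The map $\theta_*$ is injective because $p_*\theta_*=N$ is. So this kernel is isomorphic to $P_0$. Now (2) follows from Proposition \ref{div} and Theorem \ref{rep}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Here $c=0$. Since $d\geq5$, the inequality $n\geq d-1$ implies $2n\geq d+3$. So Theorem \ref{B}(1) gives (\ref{stab}) for odd $m\geq2d-1$. If $m=2n+2\geq2d+4$, then $n+1\geq d+2$, and $\E_{n+1}(A)$ is transitive on $\Um_{n+1}(A)$ by the stable range theorem of Bass. So Theorem \ref{B}(2) gives (\ref{stab}) in this case.

For the converse we use the examples of the next section. If $m=2n+1\leq2d-3$, Theorem \ref{C} gives a smooth algebra of dimension $n+2\leq d$ for which (\ref{stab}) fails. If $m=2n\leq2d+2$, Proposition \ref{even} gives one of dimension $n-1\leq d$. Failure of (\ref{stab}) passes from $A$ to $A[T]$, because $A$ is a retract of $A[T]$. So we may raise the dimension to $d$.
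\end{proof}

The symplectic result of \cite{Gu} also covers principal ideals and large positive characteristic. This suggests the following.

\begin{question}
Let $A$ be an arbitrary affine algebra of dimension $d$ over an algebraically closed field of characteristic different from $2$. Does {\rm(\ref{stab})} hold for all odd $m\geq\max\{5,2d-1\}$? Does it hold relative to every ideal?
\end{question}

\section{Examples}

Let $k$ be a field of characteristic different from $2$, let $K=k(t)$ and let $n\geq2$. Define polynomials over $k[t]$ by
\begin{gather*}
G_1=x_1,\qquad G_j=G_{j-1}^2-t\,x_j^{2^{j-1}}\quad(2\leq j\leq n),\\
F=z^2-t\,G_n^2 .
\end{gather*}
Then $G_j$ is homogeneous of degree $2^{j-1}$ in the $x_i$. Put $B=K[x_1,\dots,x_n,z]$ and $H=\Spec B/F$. Let $o\in H$ be the origin.

\begin{lemma}\label{origin}
The class $[\mathcal O_o]\in\G_0(H)$ is not a multiple of $[\mathcal O_H]$.
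\end{lemma}

\begin{proof}
Suppose that $[\mathcal O_o]=r[\mathcal O_H]$. Comparing lengths at a generic point of $H$ gives $r=0$. So it is enough to show that $[\mathcal O_o]\neq0$.

In a field extension of $K$ in which $t$ is not a square, $\alpha^2-t\beta^2=0$ forces $\alpha=\beta=0$. Applying this to $F,G_n,\dots,G_2$ in turn, we see that the origin is the only zero of $F$ in such a field.

Grade $B[s]$ by $\deg x_i=\deg s=1$ and $\deg z=2^{n-1}$. Then $F$ is homogeneous. The scheme $\overline H=\Proj (B[s]/F)$ is projective over $K$, and it contains $H$ as the complement of $Z=\Proj (B/F)$.

Let $\mathfrak p$ be a homogeneous prime defining a point of $Z$. Then $F$ has a nontrivial zero in the fraction field of $B/\mathfrak p$, so this field contains $\sqrt t$. It is a purely transcendental extension of the residue field of the point. Hence every residue field of $Z$ contains $\sqrt t$.

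Let $W\subset Z$ be an integral closed subscheme, with normalization $\nu:W'\to W$. By the previous paragraph $W'$ is a scheme over $K(\sqrt t)$. So the Euler characteristic $\chi(\nu_*\mathcal O_{W'})$, computed over $K$, is even. The classes $[\nu_*\mathcal O_{W'}]$ generate $\G_0(Z)$, by d\'evissage and induction on the dimension of the support. The exact sequence
\[
\G_0(Z)\longrightarrow\G_0(\overline H)\longrightarrow\G_0(H)\longrightarrow0
\]
now shows that $\chi$ induces a homomorphism $\G_0(H)\to\Z/2$. It takes the value $1$ on $[\mathcal O_o]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $A=k[t,x_1,\dots,x_n,z,F^{-1}]$, a subring of $B_F$. Write $-tG_n^2=\sum_{i=1}^nx_ia_i$ with $a_i\in k[t,x_1,\dots,x_n]$. The vectors
\[
u=(x,a,z),\qquad u'=(e_1,Fe_1,0)
\]
in $A^{2n+1}$ satisfy $q(u)=q(u')=F$. By Lemma \ref{refl},
\[
\sigma=\tau_u\tau_{u'}\in\SO_{2n+1}(A)\cap\EO_{2n+3}(A).
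\]
It suffices to show that $\sigma\notin\EO_{2n+2}(B_F)$.

Inside $q_{2n+2}$ we have $u=(v,w)$, where $v=(x_1,\dots,x_n,z)$ and $w=(a_1,\dots,a_n,z)$. Suppose that $\sigma\in\EO_{2n+2}(B_F)$. By Lemma \ref{spin}, $\kappa(v)$ lies in the subgroup of $\K_1(B_F)$ generated by $-1$ and $F$. Hence $\delta\kappa(v)$ is a multiple of $[\mathcal O_H]$. But the Koszul complex of $v$ over $B$ resolves $\mathcal O_o$, so $\delta\kappa(v)=[\mathcal O_o]$ by Lemma \ref{boundary}. This contradicts Lemma \ref{origin}.
\end{proof}

Products of two reflections also give the examples in even size.

\begin{proposition}\label{even}
For each $n\geq3$ there is a smooth affine $\C$-algebra of dimension $n-1$ for which {\rm(\ref{stab})} fails with $m=2n$.
\end{proposition}

\begin{proof}
Let $\Spec A_0$ be a nonempty affine open subset of a complex abelian variety of dimension $n-1$. The abelian variety has a nonzero holomorphic form of top degree. So its zero cycles are not rationally supported on a divisor \cite{BS}, that is, $\operatorname{CH}_0(A_0)\otimes\Q\neq0$. By Riemann--Roch there is a maximal ideal $\mathfrak m$ such that $[A_0/\mathfrak m]$ has infinite order in $\G_0(A_0)$.

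Choose $a_1,\dots,a_{n-1}\in\mathfrak m$ generating $\mathfrak m/\mathfrak m^2$. Then $A_0/(a_1,\dots,a_{n-1})=A_0/\mathfrak m\times A_1$ for some ring $A_1$. Let $s\in A_0$ lift the idempotent $(1,0)$, and put
\[
v=(a_1,\dots,a_{n-1},\,1+(t-1)s),\qquad B'=A_0\otimes_\C\C[t]_{(t)} .
\]
The entries of $v$ generate the maximal ideal $(\mathfrak m,t)$ of $B'$ and form a regular system of parameters there. So $v$ is unimodular over $B'_t=A_0\otimes_\C\C(t)$, and Lemma \ref{boundary} gives $\delta\kappa(v)=[A_0/\mathfrak m]$. Thus $\kappa(v)$ has infinite order in $\K_1(B'_t)$.

Let $L$ be an algebraic closure of $\C(t)$ and put $A=A_0\otimes_\C L$. By the transfer for finite extensions of $\C(t)$, the class $\kappa(v)$ still has infinite order in $\K_1(A)$. Choose $w\in A^n$ with $\sum v_iw_i=1$. By Lemmas \ref{refl} and \ref{spin}, with $\lambda=1$, the matrix $\tau_{(v,w)}\tau_{(e_1,e_1)}$ lies in $\SO_{2n}(A)\cap\EO_{2n+2}(A)$ but not in $\EO_{2n}(A)$. Finally, $A$ is a smooth affine $L$-algebra of dimension $n-1$, and the field $L$ is isomorphic to $\C$.
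\end{proof}

\end{document}
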